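\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{{\mathbb F}}

\begin{document}

\title[Zieve's criterion for permutation binomials]{A direct proof of
Zieve's criterion for permutation binomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zieve determined when $x^u+ax^r$ permutes $\F_q$, under a hypothesis on
the values of $\eta+a/\eta$ at roots of unity.  His proof passes to an
auxiliary map on a group of roots of unity, and then to a quotient group.
We give a proof which needs neither: the two implications come from
raising one identity to two different powers.  The same argument
yields his criteria for two families of polynomials with more terms.
\end{abstract}

\maketitle


\section{Introduction}

A \emph{permutation polynomial} over $\F_q$ is a polynomial which induces
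a bijection $\F_q\to\F_q$.  Deciding which polynomials have this property
is difficult already for binomials.  Akbary and Wang \cite{AW} found a
sufficient condition for $x^u+x^r$ in terms of a generalized Lucas
sequence, and Zieve deduced it from the following theorem
\cite[Thm.~1.1]{Z}.  Here $\mu_d$ is the group of solutions of $z^d=1$ in
an algebraic closure $\overline{\F}_q$.

\begin{thm}[Zieve]
\label{main}
Let $a\in\F_q^*$, let $u>r>0$ be integers, and set $s:=\gcd(u-r,q-1)$ and
$d:=(q-1)/s$.  Assume that $(\eta+a/\eta)^s=1$ for all $\eta\in\mu_{2d}$.
In order that $x^u+ax^r$ permute\/ $\F_q$, it is necessary and sufficient
that
\[
-a\notin\mu_d,\qquad \gcd(r,s)=1,\qquad \gcd(2d,u+r)\le 2.
\]
\end{thm}

The simplest earlier proof we know of is the one in \cite{Z}.  It rests on
a general criterion which replaces a polynomial $x^rh(x^s)$ on $\F_q$ by
the map $x^rh(x)^s$ on $\mu_d$.  This criterion is due to Park and Lee
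\cite{PL}, Wang \cite{W} and Zieve \cite[Lemma~2.1]{Z}; see \cite{WL} for
a precursor and \cite{AGW} for a generalization.  It remains the usual
starting point for such questions (see, e.g., \cite{TF}).

In this note we prove Theorem~\ref{main} without the criterion.  We write
down one identity for the $s$-th power of the binomial.  One power of this
identity gives sufficiency, and another gives the necessity of
$\gcd(2d,u+r)\le 2$.  The only tools are B\'ezout's identity and counting
the roots of a polynomial, and the argument is the same in every
characteristic.

The identity is a form of a computation in \cite{Z}.  For sufficiency we
recover $x$ from $x^s$ and $x^r$, a device used by Niu, Li, Qu and Wang
\cite[\S III]{NLQW} and by Yuan \cite[\S 3]{Y} to invert permutations of
the form $x^rh(x^s)$.  Our contribution is the observation that these two
ingredients, together with a count of roots, already give the whole
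theorem.  Section~\ref{compare} lists the steps which are saved.

The argument also proves the other two theorems announced in \cite{Z}.
As noted there, the first is equivalent to a result of Laigle-Chapuy
\cite{LC}.

\begin{thm}[Laigle-Chapuy, Zieve]
\label{plus}
Let $q=q_0^m$, let $d$ be a positive common divisor of $q_0-1$ and $m$,
and set $s:=(q-1)/d$.  For $r>0$ and $h\in\F_{q_0}[x]$, the polynomial
$f(x):=x^rh(x^s)$ permutes\/ $\F_q$ exactly when $\gcd(r,s)=1$ and $h$
vanishes nowhere on $\mu_d$.
\end{thm}

\begin{thm}[Zieve]
\label{minus}
Let $r,v,k,\ell>0$ and $t\ge 0$ be integers, and set $s:=\gcd(v,q-1)$,
$d:=(q-1)/s$ and $d_0:=d/\gcd(d,\ell-1)$.  Assume that $q$ is an even
power of $q_0$, where $d\mid(q_0+1)$.  Given $\hat h\in\F_{q_0}[x]$, set
$h(x):=h_k(x)^t\,\hat h(h_\ell(x)^{d_0})$, where
$h_i(x):=1+x+\dots+x^{i-1}$.  The polynomial $f(x):=x^rh(x^v)$ permutes\/
$\F_q$ exactly when $h$ vanishes nowhere on $\mu_d$ and
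\[
\gcd(r,s)=1,\qquad \gcd(2d,\,2r+(k-1)tv)=2.
\]
\end{thm}

{\bf Notation:} The prime power $q$ may be even or odd.  Results of
\cite{Z} are cited from its July 2007 arXiv version.


\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $f(x):=x^u+ax^r$, $n:=u+r$ and $g:=\gcd(2d,n)$.  Given $x\in\F_q^*$,
write $x=w^2$ with $w\in\overline{\F}_q$.  Then $w^{2ds}=1$, so
$\eta:=w^{u-r}$ lies in $\mu_{2d}$.  Since $f(x)=w^n(\eta+a/\eta)$, we get
\begin{equation}
\label{key}
f(x)^s=w^{ns}.
\end{equation}
In particular $f(x)\ne 0=f(0)$.

Suppose that $\gcd(r,s)=1$ and $g\le 2$.  Fix an integer $j$ with
$jn\equiv 2\pmod{2d}$.  Raising \eqref{key} to the power $j$ gives
$f(x)^{js}=x^s$.  Thus $f(x)$ determines $x^s$, and hence also
$x^r=f(x)/(x^{u-r}+a)$, because $s\mid(u-r)$.  As $\gcd(r,s)=1$, it
determines $x$.  So $f$ permutes $\F_q$.

Suppose conversely that $f$ permutes $\F_q$.  Raising \eqref{key} to the
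power $2d/g$ gives $f(x)^{2(q-1)/g}=1$.  Thus $y^{2(q-1)/g}-1$ has at least
$q-1$ roots, so $g\le 2$.  Also $f$ is constant on $\mu_{\gcd(r,s)}$, which
consists of $\gcd(r,s)$ elements of $\F_q$, so $\gcd(r,s)=1$.

Finally, $-a\notin\mu_d$ always holds: otherwise a square root $\eta$ of
$-a$ would lie in $\mu_{2d}$ and satisfy $\eta+a/\eta=0$.
\end{proof}

\begin{remark}
The proof exhibits the inverse permutation.  If $\alpha r+\beta s=1$, then
the preimage of $y\in\F_q^*$ is
$y^{\alpha+\beta js}(y^{j(u-r)}+a)^{-\alpha}$.  This is an instance of the
general formula in \cite[\S III]{NLQW}.
\end{remark}

We turn to Theorems~\ref{plus} and~\ref{minus}.  For these we record what
the above argument shows about polynomials with more terms (compare
\cite[Cor.~2.2]{Z}).

\begin{cor}[of the proof]
\label{more}
Let $d,s,r,n$ be positive integers with $ds=q-1$, and let $f(x):=x^rH(x^s)$
with $H\in\F_q[x]$.  Assume that \eqref{key} holds whenever
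$w^2=x\in\F_q^*$.  Then $f$ permutes\/ $\F_q$ exactly when $\gcd(r,s)=1$
and $\gcd(2d,n)\le 2$.
\end{cor}

\begin{proof}
By \eqref{key}, the only root of $f$ in $\F_q$ is $0$.  Now repeat the
second and third paragraphs of the previous proof, with $H(x^s)$ in place
of $x^{u-r}+a$.
\end{proof}

In both theorems, the argument of $h$ (namely $x^s$ or $x^v$) runs through
all of $\mu_d$ as $x$ runs through $\F_q^*$.  A root of $h$ in $\mu_d$
would therefore give $f$ a second root in $\F_q$.  So in both proofs we may
assume that $h$ vanishes nowhere on $\mu_d$.

\begin{proof}[Proof of Theorem~\ref{plus}]
We have
\[
\frac{q-1}{q_0-1}=1+q_0+\dots+q_0^{m-1}\equiv m\equiv 0\pmod d,
\]
so $d\mid(q_0-1)\mid s$, and thus $\mu_d\subseteq\F_{q_0}^*\subseteq\mu_s$.
Hence $h(x^s)^s=1$ for $x\in\F_q^*$, which gives \eqref{key} with $n=2r$.
Since $d\mid s$, the condition $\gcd(r,s)=1$ implies $\gcd(2d,2r)=2$.  Now
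apply Corollary~\ref{more}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minus}]
Since $d(q_0-1)\mid(q_0^2-1)\mid(q-1)$, we again have
$\F_{q_0}^*\subseteq\mu_s$.  Put $c:=(k-1)t$.  If $c$ is even, let
$b:=c/2$.  If $c$ is odd then $k$ is even and $t>0$, so $h(-1)=0$ and thus
$-1\notin\mu_d$.  In this case $d$ and $q$ are odd, so $s$ and $v$ are
even, and we let $b:=(c+d)/2$.  In either case $b$ is an integer with
\[
2b\equiv c\pmod d\qquad\text{and}\qquad 2bv\equiv cv\pmod{2d}.
\]

As in \cite{Z}, we use that $\zeta^{q_0}=1/\zeta$ for $\zeta\in\mu_d$.
Since $h_i(1/\zeta)=\zeta^{1-i}h_i(\zeta)$ and $d\mid(\ell-1)d_0$, we find
\[
h(\zeta)^{q_0}=h(1/\zeta)=\zeta^{-c}h(\zeta)=\zeta^{-2b}h(\zeta).
\]
So the nonzero element $\zeta^{-b}h(\zeta)$ equals its own $q_0$-th power,
and therefore lies in $\mu_s$.  Taking $\zeta=x^v$ gives \eqref{key} with
$n=2r+2bv$.  Since $\gcd(2d,n)$ is even and equals $\gcd(2d,2r+cv)$,
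Corollary~\ref{more} finishes the proof.
\end{proof}


\section{Permutation binomials and maps on roots of unity}
\label{compare}

We conclude by comparing our proof of Theorem~\ref{main} with the one in
\cite{Z}.  With $e:=(u-r)/s$, that proof has the following steps.
\begin{enumerate}
\item[(a)] Prove the general criterion, by describing the image of $f$ as a
set of $s$-th roots.  This reduces the problem to the condition
$\gcd(r,s)=1$ and the bijectivity of $G(x):=x^r(x^e+a)^s$ on $\mu_d$.
\item[(b)] Use $\gcd(e,d)=1$ to decide when $G$ has a root in $\mu_d$.
\item[(c)] Transfer $G$ to the quotient $\mu_{2d}/\mu_2$ by squaring.
\item[(d)] Compute that $G(\eta^2)=\eta^{u+r}$.
\item[(e)] Decide when this power map is injective on $\mu_{2d}/\mu_2$.
\end{enumerate}
The verification of (e) is left to the reader in \cite{Z}, and it covers
two situations.  For odd $q$, the group $\mu_{2d}$ has order $2d$, step (d)
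forces $u+r$ to be even, and the condition is $\gcd(2d,u+r)=2$.  For even
$q$, the group $\mu_2$ is trivial, $\mu_{2d}=\mu_d$ has odd order, and the
condition is $\gcd(d,u+r)=1$.

Our proof keeps the computation (d), in the form \eqref{key}, and the usual
one-line reason why $\gcd(r,s)=1$ is necessary.  The rest of (a) is
replaced by the division $x^r=f(x)/(x^{u-r}+a)$.  Steps (b) and (c)
disappear, along with the map $G$ and the quotient group.  In place of (e),
the condition $g\le 2$ arises directly and for all $q$ at once: it is the
solvability of $jn\equiv 2\pmod{2d}$ in one direction, and the inequality
$q-1\le 2(q-1)/g$ in the other.


\begin{thebibliography}{99}

\bibitem{AGW} A. Akbary, D. Ghioca and Q. Wang,
\emph{On constructing permutations of finite fields},
Finite Fields Appl. \textbf{17} (2011), 51--67.

\bibitem{AW} A. Akbary and Q. Wang,
\emph{A generalized Lucas sequence and permutation binomials},
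Proc. Amer. Math. Soc. \textbf{134} (2006), 15--22.

\bibitem{LC} Y. Laigle-Chapuy,
\emph{Permutation polynomials and applications to coding theory},
Finite Fields Appl. \textbf{13} (2007), 58--70.

\bibitem{NLQW} T. Niu, K. Li, L. Qu and Q. Wang,
\emph{Finding compositional inverses of permutations from the AGW criterion},
IEEE Trans. Inform. Theory \textbf{67} (2021), 4975--4985; arXiv:2004.12552.

\bibitem{PL} Y. H. Park and J. B. Lee,
\emph{Permutation polynomials and group permutation polynomials},
Bull. Austral. Math. Soc. \textbf{63} (2001), 67--74.

\bibitem{TF} Z. Tang and X. Fan,
\emph{A complete classification of permutation binomials of the form
$X^r(X^{2(q-1)}+a)$ over finite fields}, arXiv:2611.14162.

\bibitem{WL} D. Wan and R. Lidl,
\emph{Permutation polynomials of the form $x^rf(x^{(q-1)/d})$ and their
group structure}, Monatsh. Math. \textbf{112} (1991), 149--163.

\bibitem{W} Q. Wang,
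\emph{Cyclotomic mapping permutation polynomials over finite fields},
in: Sequences, Subsequences, and Consequences, Springer, Berlin, 2007,
119--128.

\bibitem{Y} P. Yuan,
\emph{Local method for compositional inverses of permutational polynomials},
arXiv:2211.10083.

\bibitem{Z} M. E. Zieve,
\emph{On some permutation polynomials over $\F_q$ of the form
$x^rh(x^{(q-1)/d})$}, Proc. Amer. Math. Soc. \textbf{137} (2009),
2209--2216; arXiv:0707.1110.

\end{thebibliography}

\end{document}
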